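\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ebr}{ebr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\title{The entanglement breaking rank of depolarizing channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iverson, King, and Mixon identified the size of the smallest weighted projective $2$-design for $\C^d$ with the entanglement breaking rank of one depolarizing channel.
That channel is an endpoint of a segment of entanglement breaking channels, and we study the rank along the entire segment.
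Pandey, Paulsen, Prakash, and Rahaman conjectured that the rank is $d^2$ for every parameter $t\in[0,\frac{1}{d+1}]$, which implies Zauner's conjecture, and they proved this for $d\in\{2,3\}$.
Using Li's classification of sixteen equiangular lines in $\C^4$, we show that their conjecture is false for $d=4$.
On the other hand, we prove it for $d=8$, and we prove it on the interval $[0,\frac{4}{(d-2)^2}]$ whenever $d\geq8$ is the order of a Hadamard matrix.
In every dimension, we show that the rank is at most $d^2+d$ for $t\leq\frac{1}{d^2+1}$, and at most $(\frac74+o(1))d^2$ on the whole segment.
\end{abstract}

\section{Introduction}

Fix $d\geq2$, put $[n]:=\{1,\ldots,n\}$, and equip $\C^d$ with the inner product $\langle x,y\rangle=x^*y$.
Let $F$ denote the operator on $(\C^d)^{\otimes2}$ with $F(x\otimes y)=y\otimes x$.
A trace-preserving linear map $\Phi\colon\C^{d\times d}\to\C^{d\times d}$ is \textbf{entanglement breaking} if
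\[
\Phi(X)=\sum_{k\in[n]}R_kXR_k^*
\]
for some matrices $R_k$ of rank $1$, and the least possible $n$ is its \textbf{entanglement breaking rank} $\ebr(\Phi)$.
Our subject is the \textbf{depolarizing channel}
\[
\Phi_{d,t}(X):=tX+\frac{1-t}{d}\cdot\tr X\cdot I_d,
\]
which is entanglement breaking precisely when $t\in T_d:=[-\frac{1}{d^2-1},\frac{1}{d+1}]$; see Section~II of~\cite{PandeyPPR:20} and references therein.

The right endpoint of $T_d$ is governed by design theory.
Unit vectors $\{x_k\}_{k\in[n]}$ in $\C^d$ form a \textbf{weighted projective $2$-design} if $I+F$ is a nonnegative combination of the operators $(x_k^{\otimes2})(x_k^{\otimes2})^*$.
Such a design has $n\geq d^2$, and it is \textbf{tight} if $n=d^2$.
The tight projective $2$-designs are exactly the systems of $d^2$ unit vectors with $|\langle x_k,x_\ell\rangle|^2=\frac{1}{d+1}$ for $k\neq\ell$~\cite{Scott:06}, and Zauner's conjecture~\cite{Zauner:99} asserts that one exists for every $d$.
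Extending a result of Pandey, Paulsen, Prakash, and Rahaman~\cite{PandeyPPR:20}, Iverson, King, and Mixon proved the following:

\begin{proposition}[Theorem~4 in~\cite{IversonKM:21}]
\label{prop.endpoint}
For $t=\frac{1}{d+1}$, the rank $\ebr(\Phi_{d,t})$ equals the minimum size of a weighted projective $2$-design for $\C^d$.
\end{proposition}

Jasper and Mixon~\cite{JasperM:25} used Proposition~\ref{prop.endpoint} to bound the rank at this endpoint by $d^2+O(d^{1.525})$.
More recently, following the work in~\cite{ApplebyFK:25,RadchenkoW:26,ApplebyFK:26}, a solution of Zauner's conjecture has been announced (see Section~7.2 of~\cite{FallonI:26}), which would make the rank at this endpoint exactly $d^2$.
We will not use that result.
Much less is known about the rest of $T_d$, where the central problem is the following:

\begin{conjecture}[Sections~I and~IV of~\cite{PandeyPPR:20}]
\label{conj.pppr}
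For every $d\geq2$ and every $t\in[0,\frac{1}{d+1}]$, it holds that $\ebr(\Phi_{d,t})=d^2$.
\end{conjecture}

Pandey et al.\ verified Conjecture~\ref{conj.pppr} for $d\in\{2,3\}$, and they asked whether it follows from Zauner's conjecture.
For $d\geq4$, we are not aware of any $t\notin\{0,\frac{1}{d+1}\}$ for which the rank has been determined.
As we recall in Lemma~\ref{lem.werner}, the problem amounts to writing a separable \textit{Werner state} as a mixture of as few pure product states as possible.
Decompositions of these states into products of mixed states appear in~\cite{GraydonA:16,YangLQ:20}.
For $t\geq0$, one obtains a decomposition into pure product states by combining a weighted projective $2$-design with a product basis, which takes about $2d^2$ terms at best.
By comparison, a generic separable state needs at least $d^4/(4d-3)$ terms~\cite{Lockhart:00}.

Our main result disproves Conjecture~\ref{conj.pppr}, establishes its conclusion on an interval in infinitely many dimensions, and bounds the rank on all of $T_d$.

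\begin{theorem}\
\label{thm.main}
\begin{itemize}
\item[(a)]
There exists $t_0\in(0,\frac15)$ such that $17\leq\ebr(\Phi_{4,t})\leq20$ for every $t\in(t_0,\frac15)$.
In particular, Conjecture~\ref{conj.pppr} fails for $d=4$.
\item[(b)]
If there is a real Hadamard matrix of order $d\geq8$, then $\ebr(\Phi_{d,t})=d^2$ for every $t\in[0,\frac{4}{(d-2)^2}]$.
In particular, Conjecture~\ref{conj.pppr} holds for $d=8$.
\item[(c)]
For every $d\geq2$ and $t\in[-\frac{1}{d^2-1},\frac{1}{d^2+1}]$, it holds that $d^2\leq\ebr(\Phi_{d,t})\leq d^2+d$.
\item[(d)]
Uniformly over $t\in T_d$, it holds that $d^2\leq\ebr(\Phi_{d,t})\leq\frac74d^2+O(d^{1.525})$.
\end{itemize}
\end{theorem}

Since $\C^4$ has a tight projective $2$-design, part~(a) also answers the question of Pandey et al.\ in the negative.
The lower bound in~(a) depends on the uniqueness of that design, which was established in a recent preprint of Li~\cite{Li:26} by a computer-assisted proof formalized in Lean.
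All of our own computations can be checked by hand.
We do not decide Conjecture~\ref{conj.pppr} in any dimension other than $4$ and $8$.

In Section~2, we show that $\ebr(\Phi_{d,t})=d^2$ is equivalent to the existence of a two-family analog of $d^2$ equiangular lines.
Section~3 constructs these objects from Hadamard matrices, which gives~(b).
In Section~4, we find a linear obstruction to deforming a tight projective $2$-design into such an object, and we evaluate it in dimension~$4$ to obtain~(a).
Section~5 contains the two constructions behind the upper bounds in~(a), (c), and~(d).

\section{Equiangular pairs}

Given $t\in T_d$, we write
\[
s:=\frac{1-t}{d},
\qquad
\tau:=\frac{t}{s},
\qquad\text{so that}\qquad
s=\frac{1}{d+\tau},
\qquad
t=\frac{\tau}{d+\tau}.
\]
The map $t\mapsto\tau$ is an increasing bijection from $T_d$ to $[-\frac1d,1]$.

\begin{definition}
Unit vectors $\{x_k\}_{k\in[d^2]}$ and $\{y_k\}_{k\in[d^2]}$ in $\C^d$ form a \textbf{$\tau$-equiangular pair} if there exists $c>0$ such that
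\[
|\langle x_k,y_\ell\rangle|^2=c\,(1+d\tau\delta_{k\ell})
\qquad
\text{for all }k,\ell\in[d^2].
\]
\end{definition}

For example, two copies of a tight projective $2$-design form a $1$-equiangular pair.
The following extends the case of equality in Proposition~\ref{prop.endpoint} to every nonzero parameter.

\begin{theorem}
\label{thm.pairs}
For every $t\in T_d$, it holds that $\ebr(\Phi_{d,t})\geq d^2$, with equality when $t=0$.
For $t\neq0$, equality holds if and only if $\C^d$ has a $\tau$-equiangular pair.
In that case, every such pair has $c=s$ and satisfies
\begin{equation}
\label{eq.pair}
\frac1d\sum_{k\in[d^2]}(x_k\otimes y_k)(x_k\otimes y_k)^*=sI+tF.
\end{equation}
\end{theorem}

The proof uses the standard passage from channels to states, in the following form.

\begin{lemma}[cf.\ Section~2 of~\cite{IversonKM:21}]
\label{lem.werner}
For vectors $\{a_k\}_{k\in[n]}$ and $\{b_k\}_{k\in[n]}$ in $\C^d$,
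\[
\Phi_{d,t}(X)=\sum_{k\in[n]}(a_kb_k^*)X(a_kb_k^*)^*~\text{ for all }X
\quad\Longleftrightarrow\quad
\sum_{k\in[n]}(a_k\otimes b_k)(a_k\otimes b_k)^*=sI+tF.
\]
Thus, $\ebr(\Phi_{d,t})$ is the least $n$ for which some positive multiple of $I+\tau F$ is a sum of $n$ operators of the form $(a\otimes b)(a\otimes b)^*$.
\end{lemma}

\begin{proof}
Multiply the first identity by $Y\in\C^{d\times d}$, multiply the second by $Y\otimes X$, and take traces.
Each identity is then seen to be equivalent to
\[
\sum_{k\in[n]}(a_k^*Ya_k)(b_k^*Xb_k)=s\tr Y\tr X+t\tr(YX)
\qquad\text{for all }X,Y.
\]
The last claim follows by rescaling and discarding zero terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pairs}]
For $t=0$, the operator $sI$ has rank $d^2$, and it is decomposed by the standard product basis.
Now assume $t\neq0$.
Given unit vectors $x_k$ and $y_k$, we abbreviate $P_k:=x_kx_k^*$ and $Q_k:=y_ky_k^*$.
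A decomposition of $\Phi_{d,t}$ with $n$ terms takes the form
\begin{equation}
\label{eq.measure}
\Phi_{d,t}(X)=\sum_{k\in[n]}w_k\tr(Q_kX)P_k,
\qquad w_k>0.
\end{equation}
Since $\Phi_{d,t}$ is invertible, the $P_k$ span $\C^{d\times d}$, and so $n\geq d^2$.

($\Rightarrow$)
Suppose $n=d^2$, so that the $P_k$ form a basis.
As in the case $t=\frac{1}{d+1}$ treated in~\cite{PandeyPPR:20}, we compare coefficients in this basis.
Since $\Phi_{d,t}(P_\ell-sI_d)=tP_\ell$, equation~\eqref{eq.measure} gives
\begin{equation}
\label{eq.dual}
w_k\big(|\langle x_\ell,y_k\rangle|^2-s\big)=t\,\delta_{k\ell}.
\end{equation}
It remains to show that $w_k=\frac1d$ for every $k$.
Let $\Psi$ be the square matrix with columns $\sqrt{w_k}\,x_k\otimes y_k$, so that $\Psi\Psi^*=sI+tF$ by Lemma~\ref{lem.werner}.
If $\tau=1$, then each column of $\Psi$ is a symmetric tensor, so $|\langle x_k,y_k\rangle|=1$, and~\eqref{eq.dual} gives $w_k=t/(1-s)=\frac1d$.
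Otherwise $|\tau|<1$, and $\Psi\Psi^*$ has inverse $(sI-tF)/(s^2-t^2)$.
The diagonal entries of $\Psi^*(\Psi\Psi^*)^{-1}\Psi=I$, together with~\eqref{eq.dual}, then give
\[
s^2-t^2
=w_k\big(s-t|\langle x_k,y_k\rangle|^2\big)
=w_ks(1-t)-t^2.
\]
Hence $w_k=s/(1-t)=\frac1d$.

($\Leftarrow$)
For a $\tau$-equiangular pair, the matrix $[\tr(P_kQ_\ell)]_{k,\ell}$ has eigenvalues $cd\tau$ and $cd(d+\tau)$, neither of which is zero.
Thus, both $\{P_k\}$ and $\{Q_k\}$ are bases.
The matrices $\sum_kP_k$ and $cd(d+\tau)I_d$ have the same inner product with every $Q_\ell$, so they are equal.
Taking traces gives $c=s$ and $\sum_kP_k=dI_d$.
Then for each $\ell$,
\[
\frac1d\sum_{k\in[d^2]}\tr(Q_kP_\ell)P_k
=\frac sd\big(dI_d+d\tau P_\ell\big)
=\Phi_{d,t}(P_\ell).
\]
By linearity, \eqref{eq.measure} holds with $n=d^2$ and $w_k=\frac1d$, and Lemma~\ref{lem.werner} gives~\eqref{eq.pair}.
\end{proof}

\section{A construction from Hadamard matrices}

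Jedwab and Wiebe~\cite{JedwabW:15} obtained $d^2$ equiangular lines in dimensions $2$, $3$, and $8$ by rescaling one entry at a time in the rows of a complex Hadamard matrix.
We apply their operation to a real Hadamard matrix with two different scale factors, one for each half of a pair.
This succeeds for every order $d\geq8$, and it leaves one free parameter.

\begin{theorem}
\label{thm.hadamard}
Let $[h_{jk}]$ be a real Hadamard matrix of order $d\geq8$, and consider the orthonormal basis $f_k:=d^{-1/2}\sum_{j\in[d]}h_{jk}e_j$, where $\{e_j\}$ is the standard basis.
Put $\kappa:=\frac d4-1$.
Given $\tau\in[0,\frac1\kappa]$, define $\theta,\varphi\in[0,\frac\pi4]$ by $\sin2\theta=\sqrt{\kappa\tau}$ and $\sin2\varphi=\sqrt{\tau/\kappa}$, and put
\[
r:=\frac{\sqrt d}{2\cos(\theta-\varphi)},
\qquad
\alpha:=-\ii re^{-\ii\theta}\sin\varphi,
\qquad
\beta:=-re^{-\ii\theta}\cos\varphi.
\]
Then the normalized versions of
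\[
x_{jk}:=e_j+\overline{\alpha}\,h_{jk}f_k,
\qquad
y_{jk}:=e_j+\beta\,h_{jk}f_k,
\qquad
j,k\in[d],
\]
form a $\tau$-equiangular pair.
\end{theorem}

Since $\tau=\frac1\kappa$ corresponds to $t=\frac{4}{(d-2)^2}$, Theorems~\ref{thm.pairs} and~\ref{thm.hadamard} imply Theorem~\ref{thm.main}(b).
This applies, for instance, to every power of two $d\geq8$.
When $d=8$, we have $\frac{4}{(d-2)^2}=\frac{1}{d+1}$, and at $\tau=1$, both halves of the pair become a system of $64$ equiangular lines of the kind found in~\cite{JedwabW:15}.
Our vectors vary continuously with $t\in[0,\frac19]$, so~\eqref{eq.pair} persists at $t=0$.
Consequently, $d=8$ also satisfies the stronger form of Conjecture~\ref{conj.pppr} in Section~IV of~\cite{PandeyPPR:20}, which asks for a continuous family of decompositions.

\begin{proof}[Proof of Theorem~\ref{thm.hadamard}]
The angles are well defined because $\kappa\geq1$.
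The vectors $e_j$ and $h_{jk}f_k$ are linearly independent unit vectors with inner product $d^{-1/2}$.
Thus, the $x_{jk}$ have a common nonzero norm, as do the $y_{jk}$.
Next,
\begin{equation}
\label{eq.had}
\sqrt d\,\langle x_{jk},y_{\ell m}\rangle
=\alpha\,h_{jk}h_{\ell k}+\beta\,h_{jm}h_{\ell m}
+\sqrt d\,\delta_{j\ell}
+\sqrt d\,\alpha\beta\,h_{jk}h_{\ell m}\delta_{km}.
\end{equation}
Put $\sigma:=\alpha+\beta=-re^{\ii(\varphi-\theta)}$.
Since $\sin2\theta=\kappa\sin2\varphi$, we have
\[
\tfrac d4\sin2\varphi=\sin2\theta+\sin2\varphi=2\sin(\theta+\varphi)\cos(\theta-\varphi),
\]
and therefore
\begin{align*}
\frac{\sqrt d}{\sigma}
&=-2\cos(\theta-\varphi)e^{\ii(\theta-\varphi)}
=-e^{2\ii(\theta-\varphi)}-1,\\
\frac{\sqrt d\,\alpha\beta}{\sigma}
&=-\ii\cdot\frac{d\sin2\varphi}{4\cos(\theta-\varphi)}\cdot e^{-\ii(\theta+\varphi)}
=-2\ii\sin(\theta+\varphi)e^{-\ii(\theta+\varphi)}
=e^{-2\ii(\theta+\varphi)}-1.
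\end{align*}
We now evaluate~\eqref{eq.had} in four cases.

\textbf{Case I:} $j\neq\ell$ and $k\neq m$.
The value is $\pm\alpha\pm\beta$, which has modulus $r$ for all signs.

\textbf{Case II:} $j=\ell$ and $k\neq m$.
The value is $\sigma+\sqrt d=-\sigma e^{2\ii(\theta-\varphi)}$, which has modulus $r$.

\textbf{Case III:} $j\neq\ell$ and $k=m$.
The value is $\pm(\sigma+\sqrt d\,\alpha\beta)=\pm\sigma e^{-2\ii(\theta+\varphi)}$, which has modulus $r$.

\textbf{Case IV:} $j=\ell$ and $k=m$.
The value is
\[
\sigma+\sqrt d+\sqrt d\,\alpha\beta
=\sigma\big(e^{-2\ii(\theta+\varphi)}-e^{2\ii(\theta-\varphi)}-1\big)
=-\sigma e^{-2\ii\varphi}\big(e^{2\ii\varphi}+2\ii\sin2\theta\big),
\]
whose squared modulus is
\[
r^2\big(1+4\sin2\theta\sin2\varphi+4\sin^22\theta\big)
=r^2(1+4\tau+4\kappa\tau)
=r^2(1+d\tau).
\qedhere
\]
\end{proof}

\section{An obstruction in dimension four}

As $\tau\to1$, the two halves of a $\tau$-equiangular pair merge into a tight projective $2$-design.
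The directions along which they merge satisfy a system of linear equations.

\begin{definition}
A \textbf{companion} of a tight projective $2$-design $\{x_k\}_{k\in[d^2]}$ is a sequence $\{z_k\}_{k\in[d^2]}$ in $\C^d$ such that $\langle x_k,z_k\rangle=0$ for every $k$ and
\begin{equation}
\label{eq.companion}
\sum_{k\in[d^2]}(x_k\otimes z_k-z_k\otimes x_k)(x_k\otimes x_k)^*=0.
\end{equation}
\end{definition}

\begin{theorem}\
\label{thm.companion}
\begin{itemize}
\item[(a)]
If $\ebr(\Phi_{d,t})=d^2$ for values of $t<\frac{1}{d+1}$ arbitrarily close to $\frac{1}{d+1}$, then some tight projective $2$-design for $\C^d$ has a companion consisting of unit vectors.
\item[(b)]
No tight projective $2$-design for $\C^4$ has a companion consisting of unit vectors.
\end{itemize}
\end{theorem}

Theorems~\ref{thm.pairs} and~\ref{thm.companion} together give the lower bound in Theorem~\ref{thm.main}(a).

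\begin{proof}[Proof of Theorem~\ref{thm.companion}(a)]
Take $t\in(0,\frac{1}{d+1})$ with $\ebr(\Phi_{d,t})=d^2$, and select a $\tau$-equiangular pair by Theorem~\ref{thm.pairs}.
Put $\gamma:=\sqrt{s+dt}<1$.
After rephasing $y_k$, we may write $y_k=\gamma x_k+\sqrt{1-\gamma^2}\,z_k$, where $z_k$ is a unit vector orthogonal to $x_k$.
Multiply~\eqref{eq.pair} by $I-F$ on the left and by $I+F$ on the right.
The right-hand side becomes zero, and dividing by $\sqrt{1-\gamma^2}/d$ leaves
\[
\sum_{k\in[d^2]}(x_k\otimes z_k-z_k\otimes x_k)(x_k\otimes y_k+y_k\otimes x_k)^*=0.
\]
Now send $t\to\frac{1}{d+1}$ along a sequence on which every $x_k$ and $z_k$ converges.
Then $\gamma\to1$, so $y_k$ and $x_k$ have the same limit.
Since $s\to\frac{1}{d+1}$, these limits form a tight projective $2$-design, and the above identity tends to twice~\eqref{eq.companion}.
\end{proof}

For part~(b), we need an entrywise form of~\eqref{eq.companion}.

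\begin{lemma}
\label{lem.symmetric}
If $\{z_k\}$ is a companion of $\{x_k\}$, then for all $k,\ell\in[d^2]$,
\begin{equation}
\label{eq.symmetric}
\langle x_k,z_\ell\rangle\langle x_\ell,x_k\rangle
=\langle x_\ell,z_k\rangle\langle x_k,x_\ell\rangle.
\end{equation}
\end{lemma}

\begin{proof}
With $P_j:=x_jx_j^*$ and $Z_j:=z_jx_j^*$, equation~\eqref{eq.companion} reads $\sum_jP_j\otimes Z_j=\sum_jZ_j\otimes P_j$.
The matrices $P_k':=P_k-\frac{1}{d+1}I_d$ satisfy $\tr(P_k'P_j)=\frac{d}{d+1}\delta_{jk}$, and $\tr(P_k'Z_j)=\tr(P_kZ_j)$ because $\tr Z_j=0$.
Multiplying by $P_k'\otimes P_\ell'$ and taking the trace therefore gives $\tr(P_\ell Z_k)=\tr(P_kZ_\ell)$, which is~\eqref{eq.symmetric}.
\end{proof}

For the rest of this section, we index the coordinates of $\C^4$ by $\{0,1,2,3\}$.
Put $\rho:=\sqrt{2+\sqrt5}$, let $\Delta$ denote the group of matrices $\operatorname{diag}(1,a,b,ab)$ with $a,b\in\{\pm1\}$, and define
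\[
c_0:=(\rho,1,1,1),
\quad
c_1:=(\ii,\rho,1,-\ii),
\quad
c_2:=(\ii,\ii,\rho,-1),
\quad
c_3:=(\ii,1,-\ii,\rho).
\]
These coordinates are due to Belovs; see Section~2 of~\cite{Li:26}.

\begin{proposition}[Theorem~1.1 in~\cite{Li:26}]
\label{prop.li}
Up to a unitary transformation, relabeling, and multiplication of individual vectors by unimodular scalars, every system of $16$ unit vectors spanning distinct equiangular lines in $\C^4$ equals
\[
\big\{(5+\sqrt5)^{-1/2}Dc_j:D\in\Delta,~j\in\{0,1,2,3\}\big\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.companion}(b)]
The definition of a companion is unaffected by applying a unitary to all of the vectors, or by multiplying $x_k$ and $z_k$ by the same unimodular scalar.
By Proposition~\ref{prop.li}, it suffices to treat the vectors $Dc_j$.
We omit their common normalization, since~\eqref{eq.companion} and~\eqref{eq.symmetric} are homogeneous.
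We view a companion as a function $z$ on the unimodular multiples of these vectors, with $z(\lambda x)=\lambda z(x)$.
Our goal is to show that $z(c_0)=0$.

We will use two unitary symmetries from Lemma~2.2 in~\cite{Li:26}:
\[
U(v_0,v_1,v_2,v_3):=(v_0,v_3,v_1,v_2),
\qquad
V(v_0,v_1,v_2,v_3):=(\ii v_1,v_0,v_3,-\ii v_2).
\]
Both permute the sixteen lines.
Furthermore, $Uc_0=c_0$, $Vc_0=c_1$, and $VDV^{-1}=\pm D$ for each $D\in\Delta$.
If $z$ is a companion, then so are
\[
z^U(x):=Uz(U^{-1}x)
\qquad\text{and}\qquad
z^V(x):=V^{-1}z(Vx).
\]

\textbf{Step I:}
Every companion satisfies $z(Dc_j)=Dz(c_j)$ for $D\in\Delta$ and $j\in\{0,1\}$.

The quadratic form $\rho^2v_0^2+v_1^2+v_2^2+v_3^2$ takes the value $\rho^4+3$ at each $Dc_0$, and it vanishes at the other twelve vectors (cf.\ the proof of Lemma~3.2 in~\cite{Li:26}).
Applying the operator in~\eqref{eq.companion} to $\rho^2e_0^{\otimes2}+e_1^{\otimes2}+e_2^{\otimes2}+e_3^{\otimes2}$ thus gives
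\begin{equation}
\label{eq.block}
\sum_{D\in\Delta}Dc_0\otimes z(Dc_0)=\sum_{D\in\Delta}z(Dc_0)\otimes Dc_0.
\end{equation}
Define matrices indexed by $\Delta$ by $G_{E,D}:=\langle Ec_0,Dc_0\rangle$ and $M_{E,D}:=\langle Ec_0,z(Dc_0)\rangle$.
Then $G=4I+(\rho^2-1)J$, where $J$ is the all-ones matrix.
The diagonal of $M$ is zero, and since the entries of $G$ are real and nonzero, \eqref{eq.symmetric} shows that $M=M^\top$.
Taking inner products of~\eqref{eq.block} with each $Ec_0\otimes E'c_0$ gives $GM=MG$.
Hence $M$ commutes with $J$, and so its row sums are all equal.
Subtracting two of the row sums from the other two shows that $M_{E,D}=M_{E',D'}$ whenever $\{E,D,E',D'\}=\Delta$.
As $\Delta$ is the Klein four-group, this means that $M_{E,D}$ depends only on the product $ED$.
Therefore
\[
\langle Ec_0,z(Dc_0)\rangle
=\langle DEc_0,z(c_0)\rangle
=\langle Ec_0,Dz(c_0)\rangle.
\]
The vectors $Ec_0$ form a basis, so the claim holds for $j=0$.
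Applying this to $z^V$ gives the claim for $j=1$.

\textbf{Step II:}
For every companion, $z(c_0)$ is a multiple of $w:=(-3/\rho,1,1,1)$.

Put $u:=z(c_0)$ and $v:=z(c_1)$.
Then $\langle c_0,u\rangle=\langle c_1,v\rangle=0$, that is,
\begin{equation}
\label{eq.orth}
\rho u_0+u_1+u_2+u_3=0,
\qquad
-\ii v_0+\rho v_1+v_2+\ii v_3=0.
\end{equation}
For $D=\operatorname{diag}(1,a,b,ab)$, Step~I and~\eqref{eq.symmetric} give $\langle Dc_1,u\rangle\langle c_0,Dc_1\rangle=\langle c_0,Dv\rangle\langle Dc_1,c_0\rangle$, where
\[
\langle Dc_1,c_0\rangle=(a-\ii)(\rho+\ii b),
\qquad
\langle c_0,Dc_1\rangle=\ii a(a-\ii)(\rho-\ii b).
\]
After cancelling $a-\ii$, this becomes
\[
(\rho-\ii b)(\ii\rho u_1+au_0-bu_3+\ii ab\,u_2)
=(\rho+\ii b)(\rho v_0+av_1+bv_2+ab\,v_3).
\]
This holds for all $a,b\in\{\pm1\}$, so we may equate the coefficients of $1$, $a$, $b$, and $ab$:
\begin{align}
\label{eq.c1}
\ii(\rho^2u_1+u_3)&=\rho^2v_0+\ii v_2,\\
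\label{eq.ca}
\rho u_0+u_2&=\rho v_1+\ii v_3,\\
\label{eq.cb}
u_1-u_3&=v_2+\ii v_0,\\
\label{eq.cab}
\ii(\rho u_2-u_0)&=\rho v_3+\ii v_1.
\end{align}
By~\eqref{eq.orth} and~\eqref{eq.ca}, we have $u_1+u_3=v_2-\ii v_0$.
Combining with~\eqref{eq.cb} gives
\begin{equation}
\label{eq.match}
v_2=u_1,
\qquad
v_0=\ii u_3.
\end{equation}
Now~\eqref{eq.c1} reduces to $(\rho^2-1)(u_1-u_3)=0$, and so $u_1=u_3$.
The same conclusion for $z^U$, whose value at $c_0$ is $(u_0,u_3,u_1,u_2)$, gives $u_3=u_2$.
By~\eqref{eq.orth}, $u$ is a multiple of $w$.

\textbf{Step III:}
For every companion, $z(c_0)=0$.

Applying Step~II to $z$ and $z^V$ produces scalars $\lambda$ and $\mu$ such that
\[
u=\lambda\,(-3/\rho,1,1,1),
\qquad
v=\mu\,Vw=\mu\,(\ii,-3/\rho,1,-\ii).
\]
Then~\eqref{eq.match} gives $\mu=\lambda$, whereas~\eqref{eq.cab} gives $\ii(\rho+3/\rho)\lambda=-\ii(\rho+3/\rho)\mu$.
Thus $\lambda=0$.
\end{proof}

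By Theorem~\ref{thm.companion}(a), companions consisting of unit vectors do exist for $d\in\{2,3,8\}$.
We suspect that they exist in no other dimension, which would mean that Conjecture~\ref{conj.pppr} holds for exactly these three values of $d$, but we have not proved this.

\section{Small decompositions in every dimension}

We now give the remaining upper bounds in Theorem~\ref{thm.main}.
The lower bounds in~(c) and~(d) are part of Theorem~\ref{thm.pairs}.

\subsection{A construction from the simplex}

Our first decomposition has one term for each ordered pair of distinct vertices of a regular simplex.
Using the symmetry of a simplex to reduce the number of moment equations is a familiar device in cubature~\cite{Stroud:71}.

\begin{theorem}
\label{thm.simplex}
It holds that $\ebr(\Phi_{d,t})\leq d^2+d$ whenever $|\tau|\leq\frac1d$.
If $d\leq4$, then this bound holds for every $t\in T_d$.
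\end{theorem}

Since $\tau=\frac1d$ corresponds to $t=\frac{1}{d^2+1}$, this completes the proof of Theorem~\ref{thm.main}(a) and~(c).

\begin{proof}
Put $N:=d+1$ and $\varepsilon:=N^{-1/2}$.
Let $\{v_j\}_{j\in[N]}$ be the vertices of a regular simplex in $\mathbb{R}^d$, scaled so that $\sum_jv_j=0$ and $\sum_jv_jv_j^*=I_d$.
Given $\xi,\eta\in\C$, define
\[
\psi_{jk}:=\big((1+\xi)v_j+(1-\xi)v_k\big)\otimes\big((1-\eta)v_j+(1+\eta)v_k\big).
\]
In terms of $A:=1-\xi\eta$, $B:=\xi-\eta$, $C:=1+\xi\eta$, and $E:=\xi+\eta$, we have
\[
\psi_{jk}=(A+B)\,v_j\otimes v_j+(A-B)\,v_k\otimes v_k+(C+E)\,v_j\otimes v_k+(C-E)\,v_k\otimes v_j.
\]
Put $\Omega:=\sum_jv_j^{\otimes2}$ and $K:=\sum_j(v_j^{\otimes2})(v_j^{\otimes2})^*$, and sum $\psi_{jk}\psi_{jk}^*$ over all $j,k\in[N]$.
Any term in which an index occurs exactly once sums to zero, while $(v_j\otimes v_k)(v_j\otimes v_k)^*$ sums to $I$ and $(v_j\otimes v_k)(v_k\otimes v_j)^*$ sums to $F$.
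Since $\psi_{jj}=4v_j^{\otimes2}$, removing the terms with $j=k$ leaves
\begin{align*}
\sum_{j\neq k}\psi_{jk}\psi_{jk}^*
&=2\big(|C|^2+|E|^2\big)I+2\big(|C|^2-|E|^2\big)F\\
&\qquad+2\big(|A|^2-|B|^2\big)\Omega\Omega^*+\Big(2N\big(|A|^2+|B|^2\big)-16\Big)K.
\end{align*}
Take any $\alpha,\beta\in\C$ with $|\alpha|=|\beta|=\varepsilon$.
By solving a quadratic equation, we may select $\xi$ and $\eta$ so that $A=2\alpha$ and $B=2\beta$.
Then the second line above vanishes.
Furthermore, $C=2(1-\alpha)\neq0$ and $E^2=B^2+4\xi\eta=4(\beta^2+1-2\alpha)$.
The sum is therefore a positive multiple of
\[
I+\frac{1-q}{1+q}\cdot F,
\qquad\text{where}\qquad
q:=\frac{|\beta^2+1-2\alpha|}{|1-\alpha|^2}.
\]
It has $N(N-1)=d^2+d$ terms, so by Lemma~\ref{lem.werner}, it remains to examine the range of $q$.
This range is an interval, since $q$ is continuous on a torus.
Note that $|1-2\alpha|$ attains every value in $[\,|1-2\varepsilon|,1+2\varepsilon]$.

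Since $N\geq3$, we may choose $\alpha$ with $|1-2\alpha|=1-2\varepsilon^2$, and then choose $\beta^2$ to have the same argument as $1-2\alpha$.
The numerator of $q$ is then $1-\varepsilon^2$, and the denominator is
\[
|1-\alpha|^2=\tfrac12\big(|1-2\alpha|^2+1-2\varepsilon^2\big)=(1-2\varepsilon^2)(1-\varepsilon^2).
\]
Thus $q=\frac{d+1}{d-1}$, which corresponds to $\tau=-\frac1d$.
For the other end of the interval, there are two cases.

\textbf{Case I:} $d\leq4$.
Here $|1-2\varepsilon|\leq\varepsilon^2$, so we may choose $\alpha$ with $|1-2\alpha|=\varepsilon^2$ and take $\beta^2=2\alpha-1$.
Then $q=0$, which corresponds to $\tau=1$.

\textbf{Case II:} $d\geq5$.
Here $\varepsilon<\sqrt2-1$, so $1-2\varepsilon-\varepsilon^2>0$.
Taking $\alpha=\varepsilon$ and $\beta=\ii\varepsilon$ gives
\[
q=1-\frac{2\varepsilon^2}{(1-\varepsilon)^2}\leq1-2\varepsilon^2=\frac{d-1}{d+1},
\]
which corresponds to some $\tau\geq\frac1d$.
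\end{proof}

\subsection{A construction from Sidon sets}

For the remaining parameters, we start from the Bodmann--Haas construction~\cite{BodmannH:16}, applied to a Sidon set as in~\cite{JasperM:25}.
Rescaling the two tensor factors reciprocally lets us dispense with a quarter of the product basis that would otherwise be needed.

\begin{theorem}
\label{thm.sidon}
If $p\geq d$ is an odd prime, then $\ebr(\Phi_{d,t})\leq p^2+\lceil\frac34d^2\rceil$ for every $t\in T_d$.
\end{theorem}

Baker, Harman, and Pintz~\cite{BakerHP:01} showed that one may take $p=d+O(d^{0.525})$, and Theorem~\ref{thm.main}(d) follows.

\begin{proof}
Theorem~\ref{thm.simplex} covers $\tau\leq0$, so assume $\tau\in(0,1]$.
For $j\in[d]$, put $u_j:=1$ if $j\leq d/2$ and $u_j:=\sqrt\tau$ otherwise.
With $\omega:=e^{2\pi\ii/p}$, define
\[
\psi_{gh}:=\bigg(\sum_{j\in[d]}u_j\,\omega^{gj+hj^2}e_j\bigg)\otimes\bigg(\sum_{k\in[d]}u_k^{-1}\omega^{gk+hk^2}e_k\bigg),
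\qquad g,h\in\mathbb{Z}/p\mathbb{Z}.
\]
Since $p$ is odd and $p\geq d$, the residues of $j+k$ and $j^2+k^2$ modulo $p$ determine the multiset $\{j,k\}$ for $j,k\in[d]$.
Writing $\Pi_{jk}:=(e_j\otimes e_k)(e_j\otimes e_k)^*$, orthogonality of characters gives
\[
\frac{1}{p^2}\sum_{g,h}\psi_{gh}\psi_{gh}^*
=F+\sum_{j\neq k}\frac{u_j^2}{u_k^2}\,\Pi_{jk}.
\]
Consequently,
\[
I+\tau F
=\frac{\tau}{p^2}\sum_{g,h}\psi_{gh}\psi_{gh}^*
+\sum_{j\in[d]}\Pi_{jj}
+\sum_{j\neq k}\bigg(1-\tau\,\frac{u_j^2}{u_k^2}\bigg)\Pi_{jk}.
\]
Every coefficient is nonnegative, and the coefficient of $\Pi_{jk}$ is zero for the $\lfloor d^2/4\rfloor$ pairs with $j\leq d/2<k$.
At most $p^2+d^2-\lfloor d^2/4\rfloor$ terms remain, and Lemma~\ref{lem.werner} completes the proof.
\end{proof}

\end{document}
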